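\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem*}{Problem}

\DeclareMathOperator{\bHom}{\mathbf{Hom}}
\DeclareMathOperator{\Mix}{Mix}
\DeclareMathOperator{\Recon}{Recon}
\DeclareMathOperator{\NF}{NonFlat}
\DeclareMathOperator{\Arc}{Arc}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{Mixing is hard beyond triangle-free graphs}
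\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem $\Mix(H)$ asks whether the Hom-graph $\bHom(G,H)$ of a given graph $G$
is connected. Kim, Lee and Siggers proved it $\coNP$-complete for triangle-free
reflexive graphs $H$ that contain a cycle. We prove it $\coNP$-hard for every
connected reflexive $H$ that is not simply connected and whose universal cover has
dismantlable balls of a specified radius. This classifies $\Mix(H)$ for all
clique-Helly graphs. It also gives $\coNP$-completeness for connected non-bipartite
square-free graphs and for the circular cliques $K_{p/q}$ with $2<p/q<4$. We then
show that $\Mix(H)$ is $\PSPACE$-complete for the reflexive octahedron, for its
higher-dimensional analogues, and for $K_k$ with $k\ge4$. The last statement was
conjectured by Cereceda, van den Heuvel and Johnson.
\end{abstract}

\maketitle

\section{Introduction}

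Reconfiguration problems ask how the solutions of a combinatorial problem are linked
by small changes. For graph homomorphisms $G\to H$, also called
\emph{$H$-colourings} of $G$, the links are the edges of the \emph{Hom-graph}
$\bHom(G,H)$. Its vertices are the $H$-colourings of $G$, and $\phi$ is adjacent to
$\psi$ when $u\sim v$ in $G$ implies $\phi(u)\sim\psi(v)$ in $H$. We count the empty
graph as connected.

\begin{problem*}[$\Mix(H)$]\ \\
\indent Instance: A graph $G$.\\
\indent Decision: Is $\bHom(G,H)$ connected?
\end{problem*}

The companion problem $\Recon(H)$ asks whether two given colourings lie in one
component. Both problems are in $\PSPACE$. A graph is \emph{reflexive} if all of its
vertices have loops, and \emph{irreflexive} if none do. Unless we say otherwise, $H$
is connected, and instances are reflexive when $H$ is reflexive. With this
convention, $\Mix(H)$ for a reflexive $H$ is \emph{trivial} (all instances are YES
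instances) exactly when $H$ is dismantlable; see \cite{BW00}.

Cereceda, van den Heuvel and Johnson \cite{CvdHJ09} proved that $\Mix(K_3)$ is
$\coNP$-complete, and conjectured that $\Mix(K_k)$ is $\PSPACE$-complete for
$k\ge4$. Bousquet \cite{Bou24} showed that these problems are $\coNP$-hard. Brewster
and Moore \cite{BM23} proved $\coNP$-completeness for odd cycles, and conjectured it
for all circular cliques $K_{p/q}$ with $2<p/q<4$.

The work closest to ours is that of Kim, Lee and Siggers \cite{KLS24}. Their main
theorem is that $\Mix(H)$ is $\coNP$-complete for every triangle-free reflexive graph
$H$ other than a tree. By analogy with Boolean satisfiability \cite{GKMP09}, they
expect $\Mix(H)$ always to be polynomial time solvable, $\coNP$-complete or
$\PSPACE$-complete. More is known about $\Recon(H)$. It is polynomial time solvable
for square-free irreflexive graphs \cite{Wro20} and for diamond-free reflexive graphs
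\cite{MSS24}. It is $\PSPACE$-complete for $K_k$ with $k\ge4$ \cite{BC09} and for
$K_4$-free reflexive triangulations of the sphere other than the triangle
\cite{LNS20}. To our knowledge, $\Mix(H)$ was not known to be $\PSPACE$-complete for
any graph $H$.

Our first theorem replaces triangle-freeness by a condition on balls. Topological
terms applied to a reflexive graph refer to its clique complex, and $\tH$ is the
graph of the universal cover. A homomorphism to $H$ is \emph{null} if it is in the
same component of the Hom-graph as a constant map.

\begin{theorem}\label{thm:balls}
Let $H$ be a reflexive graph that is not simply connected, and let $g$ be the least
length of a non-contractible closed walk in $H$. Suppose that for every ball $B$ of
radius $\lfloor g/2\rfloor$ in $\tH$ the projection $B\to H$ is null; this holds if
these balls are dismantlable. Then $\Mix(H)$ is $\coNP$-hard.
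\end{theorem}

A graph is \emph{clique-Helly} if every family of pairwise intersecting maximal
cliques has a common vertex. Triangle-free graphs are clique-Helly, and so are all
graphs with no induced diamond. Thus the next theorem contains the main theorem of
\cite{KLS24}.

\begin{theorem}\label{thm:helly}
Let $H$ be a reflexive graph that is clique-Helly, or that has no induced wheel with
four or five spokes. Then $\Mix(H)$ is trivial if $H$ is dismantlable, and is
$\coNP$-complete otherwise.
\end{theorem}

Theorem \ref{thm:balls} also has irreflexive consequences. The first case below was
anticipated in \cite{KLS24}, and the second is the conjecture from \cite{BM23}
mentioned above.

\begin{corollary}\label{cor:irr}
$\Mix(H)$ is $\coNP$-complete if $H$ is a non-bipartite irreflexive graph with no
$4$-cycle, or if $H=K_{p/q}$ with $2<p/q<4$.
\end{corollary}

Our last theorem shows that the third class of the expected trichotomy occurs, both
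for reflexive and for irreflexive graphs. Let $O_t$ be the reflexive graph on
$\{\pm1,\dots,\pm t\}$ in which $a\sim b$ unless $b=-a$. So $O_2$ is the reflexive
$4$-cycle and $O_3$ is the octahedron.

\begin{theorem}\label{thm:pspace}
$\Mix(O_t)$ is $\PSPACE$-complete for every $t\ge3$, and $\Mix(K_k)$ is
$\PSPACE$-complete for every $k\ge4$. For $k=4$ this holds on bipartite instances.
\end{theorem}

One would like to prove that $\Mix(H)$ is $\coNP$-hard for \emph{every}
non-dismantlable reflexive graph $H$. We do not prove this. In particular, the graphs
$O_t$ with $t\ge3$ are the only simply connected reflexive targets for which we show
hardness. We do obtain the full classification for the homological problem $\NF(H)$
that underlies \cite{KLS24}; see Corollary \ref{cor:NF}.

\section{Outline of the proofs and of the constructions}

As in \cite{KLS24}, we prove $\coNP$-hardness by making it hard to decide whether
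some cycle of the instance can be wound around a hole of $H$. Given a formula, we
build a graph with one short closed walk for each assignment to a bounded number of
variables. The walk of an assignment is homotopic to the product of the walks of its
extensions. This relation plays the part of the sum gadget of \cite{KLS24}.

Under any colouring, the pigeonhole principle shows that only boundedly many
assignments to a given set of variables have walks that wind. From these we read off
a solution of the formula. The graph has small radius, and this is why Theorem
\ref{thm:balls} needs a hypothesis only on small balls. The graph is a union of long
codes, and the use of winding to select boundedly many coordinates of a long code
comes from promise constraint satisfaction \cite{KOWZ23}. Decoding bounded lists
without the PCP theorem is in the spirit of \cite{BK22}.

For $\PSPACE$-hardness we simulate a Boolean formula by a list colouring problem,
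using the forbidding paths of \cite{BC09}. Lists are usually enforced by attaching a
frozen subgraph, but this would always disconnect the Hom-graph. We attach a
\emph{scaffold} instead, which stays frozen only as long as one variable of the
formula is false. Any colouring that is not the intended one on the scaffold can be
unravelled completely, starting from a single defect. The unravelling is related to
the recolouring version of Brooks' theorem in \cite{FJP16}.

Section \ref{sec:homotopy} recalls the topology. Section \ref{sec:nonflat} derives
our $\coNP$ results from one technical theorem, which is proved in Section
\ref{sec:main}. Sections \ref{sec:list} and \ref{sec:scaffold} prove Theorem
\ref{thm:pspace}.

\section{The homotopy of a graph}\label{sec:homotopy}

If $\phi$ and $\psi$ are adjacent in $\bHom(G,H)$, then every map that agrees at each
vertex with $\phi$ or with $\psi$ is a homomorphism, and any two such maps are
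adjacent. So components of the Hom-graph are generated by \emph{moves}, each of which
changes the colour of one vertex. A vertex with a loop must move to an adjacent
colour. Composition with a homomorphism, on either side, preserves adjacency in
Hom-graphs.

Now let all graphs be reflexive. A vertex $v$ is \emph{dominated} by $w\ne v$ if
every neighbour of $v$ is a neighbour of $w$. A graph is \emph{dismantlable} if it
can be reduced to one vertex by successively deleting dominated vertices. Homotopy of
walks is generated by replacing a subwalk $u,v,w$ by $u,w$ when $u\sim w$, and by
deleting repeated vertices. The group $\pi_1(H)$ consists of the homotopy classes of
closed walks at a base vertex. We use the following standard facts.

\begin{fact}\label{fact:basic}
Let $G$ and $H$ be connected reflexive graphs.
\begin{enumerate}
\item $\bHom(G,H)$ is connected if and only if every homomorphism $G\to H$ is null.
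\item A homomorphism that factors through a null map, or through a dismantlable
graph, is null.
\item A null map takes closed walks to contractible closed walks.
\item A homomorphism $G\to H$ that takes all closed walks to contractible ones lifts
to a homomorphism $G\to\tH$.
\item The fundamental group of a finite categorical product of connected reflexive
graphs is the product of their fundamental groups, by way of the projections.
\end{enumerate}
\end{fact}

Indeed, (1) holds because the constant maps lie in one component. For (2), the
retraction that sends a dominated vertex to its dominator is adjacent to the
identity. For (3), adjacent maps induce homotopic maps of clique complexes. Part (4)
is the lifting criterion for covering spaces. For (5), a step in a product is
homotopic to the sequence of its steps in the separate coordinates, taken in any
order, since all of these lie in a clique.

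\section{Reduction to non-flat colouring}\label{sec:nonflat}

\begin{definition}
Let $H$ be reflexive and let $\theta$ be a homomorphism from $\pi_1(H)$ to a group. A
closed walk in $H$ is \emph{$\theta$-trivial} if its class, which is defined up to
conjugacy, lies in $\ker\theta$. A homomorphism $G\to H$ is \emph{$\theta$-flat} if
it takes every closed walk to a $\theta$-trivial one.
\end{definition}

The next section proves the following.

\begin{theorem}\label{thm:flat}
Let $\theta$ be nontrivial, and let $g$ be the least length of a closed walk in $H$
that is not $\theta$-trivial. From a $3$-CNF formula $\Phi$ one can construct, in
polynomial time, a reflexive graph $G_\Phi$ of radius at most $\lfloor g/2\rfloor$
such that $\Phi$ is satisfiable if and only if $G_\Phi$ has an $H$-colouring that is
not $\theta$-flat.
\end{theorem}

Let $\theta$ be the abelianisation $\pi_1(H)\to H_1(H;\ZZ)$. The problem $\NF(H)$ of
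\cite{KLS24} asks whether an instance has an $H$-colouring that is not
$\theta$-flat. It is shown there to be $\NP$-hard when $H_1(H;\ZZ)$ is free and
nontrivial. The problem is in $\NP$, as one can compute the homology class of the
image of a given cycle. So Theorem \ref{thm:flat} completes its classification.

\begin{corollary}\label{cor:NF}
For a reflexive graph $H$, the problem $\NF(H)$ is $\NP$-complete if
$H_1(H;\ZZ)\neq0$, and has no YES instances otherwise.
\end{corollary}

It is remarked in \cite{KLS24} that hardness of $\NF(H)$ gives hardness of $\Mix(H)$
beyond the triangle-free case. Such a deduction needs flat maps to be null, and this
can fail: the identity map of $O_3$ is flat, but it admits no move. The hypothesis on
balls in Theorem \ref{thm:balls} supplies this step.

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Apply Theorem \ref{thm:flat} with $\theta$ the identity. If $\Phi$ is satisfiable,
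then by Fact \ref{fact:basic}(3) some colouring of $G_\Phi$ is not null. If $\Phi$ is
unsatisfiable, then every colouring of $G_\Phi$ lifts to $\tH$. The image of the lift
lies in a ball of radius $\lfloor g/2\rfloor$, so the colouring is null. Thus
$\bHom(G_\Phi,H)$ is connected if and only if $\Phi$ is unsatisfiable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helly}]
We first show that all balls of $\tH$ are dismantlable, and that $\pi_1(H)$ is
biautomatic.

If $H$ is clique-Helly, then $\tH$ is a Helly graph \cite{CCHO20}: any pairwise
intersecting balls have a common vertex. Write $B_j(x)$ for the ball of radius $j$
about $x$, and let $v$ be at distance $j\ge1$ from $x$. The ball $B_{j-1}(x)$ and the
balls $B_1(u)$, for $u\in B_1(v)\cap B_j(x)$, intersect pairwise. A common vertex
lies in $B_{j-1}(x)$ and dominates $v$ in $B_j(x)$. So $B_j(x)$ dismantles to
$B_{j-1}(x)$, and hence to $x$. The group $\pi_1(H)$ acts properly and cocompactly on
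a Helly graph, and such groups are biautomatic \cite{CCGHO}.

If $H$ has no induced wheel with four or five spokes, then $\tH$ is bridged, that is,
its clique complex is systolic \cite{Che00,JS06}. Balls in a bridged graph are convex
\cite{FJ87}, hence bridged, and finite bridged graphs are dismantlable \cite{AF88}.
Groups acting properly and cocompactly on systolic complexes are biautomatic
\cite{JS06}.

In either case, if $H$ is simply connected then $H=\tH$ is a ball, and so is
dismantlable. Otherwise $\Mix(H)$ is $\coNP$-hard by Theorem \ref{thm:balls}.

For membership in $\coNP$, apply Fact \ref{fact:basic} to the components of the
instance. A colouring is null if and only if it takes every cycle to a contractible
closed walk. So a colouring together with a cycle certifies a NO instance. The
certificate can be checked in polynomial time, because automatic groups have a
quadratic time word problem \cite{Eps92}.
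\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:irr}]
Membership in $\coNP$ follows from the polynomial time algorithm for $\Recon(H)$ in
\cite{Wro20} in the first case, and is proved in \cite{BM23} in the second.

Let $\Arc(H)$ be the reflexive graph on the pairs $(a,b)$ with $a\sim b$, in which
$(a,b)\sim(a',b')$ if $a\sim b'$ and $a'\sim b$. For reflexive $G$, the definitions
give $\bHom(G,\Arc(H))\cong\bHom(G\times K_2,H)$. So it is enough to show that
$\Mix(\Arc(H))$ is $\coNP$-hard.

If $H$ has no $4$-cycle, then two pairs are adjacent exactly when they share a
coordinate. So $\Arc(H)$ is the reflexive line graph of $H\times K_2$. As $H$ is
connected and not bipartite, $H\times K_2$ is a connected bipartite graph containing
a cycle. Its line graph has no induced diamond. The clique complex of the line graph
is covered by the stars of $H\times K_2$, with nerve $H\times K_2$, so it is not
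simply connected. Theorem \ref{thm:helly} applies.

Now let $H=K_{p/q}$. This is the graph on $\ZZ_p$ in which $a\sim b$ if $b-a$ is
congruent to one of $q,\dots,p-q$. Call $(a,b)\in\ZZ^2$ \emph{good} if
$q\le b-a\le p-q$. Let $U$ be the graph on the good pairs, with $(a,b)\sim(a',b')$ if
$(a,b')$ and $(a',b)$ are good. It is connected because $p>2q$.

If $(a,b)$, $(a,b')$ and $(a',b)$ are good, then
\[ -q<3q-p\le b'-a'\le 2p-3q<p+q. \]
Hence $(a',b')$ is good whenever $a'\sim b'$ modulo $p$. It follows that reduction
modulo $p$ maps closed neighbourhoods of $U$ isomorphically onto those of $\Arc(H)$,
and so is a covering.

Good pairs are closed under coordinatewise minimum. Given a finite subgraph $B$ of
$U$, take a walk $z_0,\dots,z_m$ from a vertex coordinatewise above all of $B$ to one
below all of $B$. The maps $x\mapsto\min(x,z_i)$ form a walk in $\bHom(B,U)$ from the
inclusion to a constant. So $U$ is the universal cover of $\Arc(H)$, and all of its
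balls are null. As $U$ is infinite, $\Arc(H)$ is not simply connected, and Theorem
\ref{thm:balls} applies.
\end{proof}

\section{The main construction}\label{sec:main}

In this section we prove Theorem \ref{thm:flat}. Closed walks of length at most $3$
are contractible, so $g\ge4$. Let $Z$ be the reflexive cycle on $\ZZ_g$, and put
$c=|V(H)|$ and $s=4c$.

Let $\Phi$ have variable set $V$ and no empty clause. For $X\subseteq V$, let $A(X)$
be the set of assignments $X\to\{0,1\}$ that satisfy every clause whose variables all
lie in $X$. If $X\subseteq Y$, then restriction maps $A(Y)$ into $A(X)$.

\begin{construction}\label{con:main}
An \emph{$X$-function} is a function $f:\{0,1\}^V\to\ZZ_g$ that depends only on the
variables in $X$. Let $T_X$ be the reflexive graph on the $X$-functions, in which
$f\sim f'$ if $f(\alpha)\sim f'(\alpha)$ in $Z$ for all $\alpha\in A(X)$. Let
$G_\Phi$ be the union of the graphs $T_X$ over all $X\subseteq V$ with $|X|\le s$.
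\end{construction}

A vertex is stored as the set of variables on which it depends, together with its
table of values. As $s$ is a constant, the construction takes polynomial time. Note
that $T_X$ is a subgraph of $T_Y$ when $X\subseteq Y$.

The graph $T_X$ is a product with one factor $Z$ for each $\alpha\in A(X)$, and one
reflexive complete factor for each other assignment to $X$. So every vertex of
$G_\Phi$ is within distance $\lfloor g/2\rfloor$ of the zero function $\zero$.

All sets of variables below have size at most $s$. For $\alpha\in A(X)$, let
$\one_\alpha$ be the indicator function of the extensions of $\alpha$. Let $W_\alpha$
be the closed walk
\[ \zero,\ \one_\alpha,\ 2\cdot\one_\alpha,\ \dots,\ (g-1)\cdot\one_\alpha,\ \zero. \]

\begin{lemma}\label{lem:generate}
The classes $[W_\alpha]$ generate $\pi_1(G_\Phi,\zero)$. If $X\subseteq Y$ and
$\alpha\in A(X)$, then $[W_\alpha]$ is the product of the $[W_\beta]$ over the
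extensions $\beta\in A(Y)$ of $\alpha$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:basic}(5) we have $\pi_1(T_Y,\zero)\cong\ZZ^{A(Y)}$. The class of a
closed walk is the vector of the winding numbers of its evaluations at the
$\beta\in A(Y)$. The classes $[W_\beta]$ form the standard basis, and the second
statement follows by comparing winding numbers.

For each vertex $f$, let $X_f$ be the set of variables on which $f$ depends. Choose a
walk $P_f$ from $\zero$ to $f$ in $T_{X_f}$, with $P_{\zero}$ of length zero. The
closed walks $P_f\cdot ff'\cdot P_{f'}^{-1}$, over the edges $ff'$, generate
$\pi_1(G_\Phi,\zero)$. Each edge $ff'$ lies in some $T_X$ with
$X\supseteq X_f\cup X_{f'}$, and then the whole closed walk lies in $T_X$. So its
class is a product of classes $[W_\alpha]^{\pm1}$.
\end{proof}

Fix a homomorphism $\phi:G_\Phi\to H$. Call $\alpha\in A(X)$ \emph{live} if
$\phi(W_\alpha)$ is not $\theta$-trivial, and let $L(X)$ be the set of live members
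of $A(X)$. For $X\subseteq Y$ and $\alpha\in A(X)$, Lemma \ref{lem:generate} gives
the following.
\begin{enumerate}
\item[(L1)] If $\alpha$ is live, then it has a live extension to $Y$.
\item[(L2)] If $\alpha$ has exactly one live extension to $Y$, then $\alpha$ is live.
\end{enumerate}

\begin{lemma}\label{lem:few}
For every $X$ we have $|L(X)|\le c$.
\end{lemma}

\begin{proof}
Suppose that $\phi(\one_\alpha)=\phi(\one_\beta)$ for distinct
$\alpha,\beta\in A(X)$. In $T_X$ we have $\one_\beta\sim-\one_\alpha$, so
$\phi(\one_\alpha)\sim\phi(-\one_\alpha)$. Omitting the vertex $\phi(\zero)$ from
$\phi(W_\alpha)$ therefore gives a freely homotopic closed walk of length $g-1$. This
walk is $\theta$-trivial by the choice of $g$, so $\alpha$ is not live. Hence
$\alpha\mapsto\phi(\one_\alpha)$ is injective on $L(X)$.
\end{proof}

\begin{lemma}\label{lem:decode}
If some assignment is live, then $\Phi$ is satisfiable.
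\end{lemma}

\begin{proof}
Let $\gamma\in L(Y_0)$. For each of the at most $c-1$ other members of $L(Y_0)$,
choose a variable on which it differs from $\gamma$. Let $X$ be the set of chosen
variables. Then $|X|\le c-1$, and $\gamma|_X$ is live by (L2).

As long as there is a set $Y\supseteq X$ with $|Y\setminus X|\le3$ and
$|L(Y)|>|L(X)|$, replace $X$ by $Y$. By Lemma \ref{lem:few} this happens at most
$c-1$ times. So all the sets considered have size at most $4(c-1)+3\le s$. At the end
$L(X)$ is not empty, and $|L(Y)|\le|L(X)|$ for every $Y\supseteq X$ with
$|Y\setminus X|\le3$. By (L1), each member of $L(X)$ then has exactly one live
extension to each such $Y$.

Fix $\alpha\in L(X)$. For $v\in V$, let $\alpha_v$ be the live extension of $\alpha$
to $X\cup\{v\}$, and put $\sigma(v)=\alpha_v(v)$. Consider a clause with variable set
$C$, and let $\beta$ be the live extension of $\alpha$ to $X\cup C$. For $v\in C$,
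the assignment $\alpha_v$ has a live extension to $X\cup C$ by (L1), and this must be
$\beta$. So $\sigma$ agrees with $\beta$ on $C$. Since $\beta\in A(X\cup C)$, the
clause is satisfied by $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
If $\phi:G_\Phi\to H$ is not $\theta$-flat, then some assignment is live by Lemma
\ref{lem:generate}. So $\Phi$ is satisfiable by Lemma \ref{lem:decode}.

Conversely, let $\sigma$ satisfy $\Phi$. As $\sigma|_X\in A(X)$ for all $X$, the
evaluation $f\mapsto f(\sigma)$ is a homomorphism $G_\Phi\to Z$. It takes the cycle
of constant functions once around $Z$. Compose it with a homomorphism $Z\to H$ that
traces a closed walk that is not $\theta$-trivial. The result is not $\theta$-flat.
\end{proof}

\section{The list gadget}\label{sec:list}

We turn to Theorem \ref{thm:pspace}. Until the final proof, $K$ is either $K_4$, on
the colours $\{1,2,3,4\}$, or $O_3$. The graphs we construct are irreflexive in the
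first case and reflexive in the second. Loops are not counted in degrees.

Each colour $a$ has exactly one non-neighbour $\bar a$, namely $\bar a=a$ in $K_4$
and $\bar a=-a$ in $O_3$. A $K$-colouring is a map under which no edge has a
\emph{conflict}, that is, ends coloured $a$ and $\bar a$.

Two solutions of a Boolean formula are \emph{connected} if one can pass between them,
through solutions, by changing one variable at a time. It is $\PSPACE$-complete to
decide whether all solutions of a $3$-CNF formula are connected \cite{GKMP09}. We
need a variant. Say that a variable $y$ of a formula $\Psi$ is \emph{always
reachable} if every solution is connected to one in which $y$ is true.

\begin{lemma}\label{lem:flag}
It is $\PSPACE$-hard to decide whether a given variable $y$ of a given $3$-CNF
formula $\Psi$ is always reachable.
\end{lemma}

\begin{proof}
Given a $3$-CNF formula $\Phi(x_1,\dots,x_n)$, let
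\[ \Psi=\Phi(x)\wedge\Phi(x')\wedge\bigwedge_{i=1}^n
(\neg y\vee\neg x_i\vee x_i')\wedge(\neg y\vee x_i\vee\neg x_i'). \]
A solution $(x,x',y)$ is connected to one with $y$ true if and only if $x$ and $x'$
are connected as solutions of $\Phi$.
\end{proof}

We may assume that no clause of $\Psi$ contains a variable and its negation. By
repeating literals, we may also assume that every clause has exactly three.

\begin{construction}\label{con:list}
We define a graph $M$ with a list of colours at each vertex. For $j=1,2,3$, put
$b_j=j$ if $K=K_4$, and $b_j=-j$ if $K=O_3$.
\begin{enumerate}
\item Each variable is a vertex with list $\{1,2\}$, where $1$ means false and $2$
means true.
\item Each clause is a vertex with list $\{b_1,b_2,b_3\}$.
\item Suppose that the $j$th literal of a clause $C$ has variable $x$, and is false
when $x$ has colour $a$. Put $a'=3-a$. Join $x$ to $C$ by a new path whose internal
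vertices $p_1,\dots,p_r$ have the following lists.
\[
\begin{array}{c|l|l}
 & a\ne j & a=j\\ \hline
K_4 & (a,4),\ (4,j) & (a,3),\ (3,a'),\ (a',4),\ (4,a)\\
O_3 & (-a,j) & (-a,3),\ (-3,a'),\ (-a',a)
\end{array}
\]
In each of these lists we call the first colour \emph{back} and the second
\emph{forward}.
\end{enumerate}
\end{construction}

Inspection of the table shows that the possible conflicts on such a path are exactly
these:
\begin{itemize}
\item $x$ has colour $a$ and $p_1$ is back;
\item $p_i$ is forward and $p_{i+1}$ is back;
\item $p_r$ is forward and $C$ has colour $b_j$.
\end{itemize}
The colours in any one list are pairwise adjacent in $K$, so every conflict-free
change within a list is a move. When $K=K_4$ the number $r$ is even, so $M$ is
bipartite, with all the variables on one side.

\begin{lemma}\label{lem:list}
The restrictions of the list colourings of $M$ to the variables are exactly the
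solutions of $\Psi$. A list colouring can be moved, within the lists, to one in which
$y$ has colour $2$ if and only if its solution is connected to one in which $y$ is
true.
\end{lemma}

\begin{proof}
If a literal is false, then all internal vertices of its path are forward, so its
clause does not have the colour $b_j$ of that literal. Thus list colourings restrict
to solutions, and sequences of moves restrict to walks through solutions. To extend a
solution, choose a true literal in each clause and give the clause the corresponding
colour. Make the chosen paths all back, and the other paths all forward.

It remains to simulate a step between two solutions that differ in one variable $x$.
Every path consists of back vertices followed by forward vertices. If its literal is
true, it can be made all back, working away from the variable. If its clause does not
have the corresponding colour, it can be made all forward, working away from the
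clause.

Each clause has a literal that is true in both solutions. Make its path all back,
move the clause to the corresponding colour, and make the other two paths of the
clause all forward. None of the chosen literals involves $x$. So all paths at $x$ are
now forward, and $x$ can change colour.
\end{proof}

\section{The scaffold}\label{sec:scaffold}

We now enforce the lists. Let $R_\infty$ be the following infinite graph, divided
into \emph{blocks} indexed by $\ZZ$, and given a \emph{standard colouring}.
\begin{itemize}
\item For $K=K_4$, it is the ladder with blocks $\{u_i,v_i\}$ and edges $u_iv_i$,
$u_iu_{i+1}$ and $v_iv_{i+1}$. The standard colours of $u_i$ and $v_i$ are $1-i$ and
$3-i$ modulo $4$.
\item For $K=O_3$, it has blocks $\{w_i\}$ and edges $w_iw_{i+1}$ and $w_iw_{i+2}$.
The standard colours of $w_0,w_1,w_2$ are $1,2,3$, and the colour of $w_{i+3}$ is the
negative of that of $w_i$.
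\end{itemize}
No vertex can move in the standard colouring. In the ladder each vertex sees the
three other colours. In the second graph a vertex of colour $a$ sees every colour
other than $\pm a$.

\begin{construction}\label{con:scaffold}
The \emph{scaffold} $R$ is the subgraph of $R_\infty$ induced by the blocks
$1,\dots,N$. We form $G$ from the disjoint union of $M$ and $R$ by adding the edges
below. Each of them except the first ends at its own vertex of $R$, called a
\emph{tap}. The blocks containing taps are chosen at least $10$ apart, and at least
$10$ from blocks $1$ and $N$.
\begin{enumerate}
\item Replace the edge $u_0u_1$ of $R_\infty$ by $yu_1$, or the edge $w_0w_2$ by
$yw_2$.
\item Replace every other edge of $R_\infty$ from a vertex $z\in R$ to a vertex
$z'\notin R$ by an edge from $z$ to a tap with the standard colour of $z'$.
\item For each vertex $m$ of $M$ and each colour $a$ not in its list, join $m$ to a
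tap of standard colour $\bar a$.
\end{enumerate}
When $K=K_4$, choose the taps so that $G$ is bipartite. This is possible because any
four consecutive blocks contain every colour on both sides of the ladder.
\end{construction}

A value of $N$ linear in $|V(M)|$ is enough. The edges in (1) and (2) restore the
degrees at the ends of $R$. So each vertex of $R$ has its degree from $R_\infty$,
increased by one if it is a tap. Call a block of $R$ \emph{plain} if its vertices have
the same neighbours in $G$ as in $R_\infty$.

The neighbour of $y$ in $R$ has standard colour $4$ or $3$ in the respective cases,
and this conflicts with neither $1$ nor $2$. Thus the extensions to $G$ of the
standard colouring of $R$ are exactly the list colourings of $M$.

A graph is \emph{$d$-degenerate} if its vertices can be deleted one at a time, each
having degree at most $d$ when it is deleted.

\begin{fact}\label{fact:degenerate}
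If $F$ is irreflexive and $(k-2)$-degenerate, then $\bHom(F,K_k)$ is connected. If
$F$ is reflexive and $3$-degenerate, then $\bHom(F,O_3)$ is connected.
\end{fact}

\begin{proof}
The first statement is well known \cite{CvdHJ08}, and the second has the same proof.
Let $v$ have degree at most $3$. By induction, any two colourings of $F$ have
restrictions to $F-v$ that are joined by a sequence of moves. Follow this sequence
in $F$.

Suppose that $v$ has colour $a$ and that a neighbour is about to move to $-a$. First
move $v$ to a colour that differs from $a$, from $-a$, and from the negatives of the
current colours of its neighbours. At most five colours are excluded, so this is
possible. At the end of the sequence at least three colours are available to $v$. Any
three or more colours induce a connected subgraph of $O_3$, so $v$ can be moved to its
target colour.
\end{proof}

A \emph{defect} of a colouring of $G$ is a pair of equally coloured vertices of $R$.
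For $K=K_4$ the pair must be of the form $\{u_i,v_{i+1}\}$ or $\{v_i,u_{i+1}\}$. For
$K=O_3$ it must be of the form $\{w_i,w_{i+1}\}$.

A colouring is \emph{basic} if it is constant on each side of the bipartition, when
$K=K_4$, or is constant, when $K=O_3$. The basic colourings lie in one component of
$\bHom(G,K)$.

\begin{lemma}\label{lem:unravel}
Every colouring with a defect lies in the component of the basic colourings.
\end{lemma}

\begin{proof}
Identify the two vertices of the defect to a vertex $x$, and call the resulting graph
$G'$. The given colouring factors through $G'$. So does a basic colouring, because in
the ladder the two vertices lie on the same side. It is therefore enough to show that
$\bHom(G',K)$ is connected, and we do this with Fact \ref{fact:degenerate}.

The graph $M$ is $2$-degenerate, as one sees by deleting the internal vertices of the
paths first. So we need only delete the vertices that come from $R$.

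Let $K=K_4$. By the spacing of the taps, blocks $i+1$ and $i+2$ are both plain, or
blocks $i-1$ and $i$ are both plain. The argument is symmetric under reflecting the
ladder and under exchanging its rails. So assume that blocks $i+1$ and $i+2$ are
plain, and that $x$ comes from $u_i$ and $v_{i+1}$. Delete $u_{i+1}$, then $u_{i+2}$,
then $v_{i+2}$. Each has degree at most $2$ when it is deleted.

Next delete blocks $i+3,\dots,N$ in order. When we reach a block, each of its
vertices has lost a neighbour. One of them is not a tap, so it has degree at most $2$.
Once it is deleted, the other has degree at most $2$ as well. What remains of $x$ and
$v_i$ is a copy of block $i$ without its edges to block $i+1$. So we can delete these
two vertices, and then blocks $i-1,\dots,1$, in the same way. Hence $G'$ is
$2$-degenerate.

Let $K=O_3$. By the spacing of the taps, and by symmetry, we may assume that the
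blocks of $w_{i+2}$ and $w_{i+3}$ are plain. Delete $w_{i+2}$ and then $w_{i+3}$. Each
has degree at most $3$ when it is deleted. Next delete $w_{i+4},\dots,w_N$ in order.
Each has lost two of its at most five neighbours.

Now $x$ has degree at most $3$. For $i\ge3$, its remaining neighbours are $w_{i-1}$,
$w_{i-2}$, and at most one neighbour along the extra edge of a tap. For $i\le2$,
neither $w_i$ nor $w_{i+1}$ is a tap, and only three of their edges in $R_\infty$ go
to smaller indices. Delete $x$, and then $w_{i-1},\dots,w_1$ in order. Hence $G'$ is
$3$-degenerate.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that no colouring in a component $\mathcal C$ of $\bHom(G,K)$ has a defect.
Then there is an automorphism $\rho$ of $K$ such that $\rho\circ\phi$ is standard on
$R$ for every $\phi\in\mathcal C$.
\end{lemma}

\begin{proof}
It is enough to find such a $\rho$ for each $\phi\in\mathcal C$ separately. Indeed,
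two different images of the standard colouring under automorphisms differ at more
than one vertex, so no move takes one to the other.

Let $K=K_4$. As $\phi$ has no defect, any two consecutive blocks carry all four
colours. So for $1<i<N$, blocks $i-1$ and $i+1$ carry the same two colours. One vertex
of block $i$, say $u_i$, is not a tap. If $\phi(u_{i-1})=\phi(u_{i+1})$, then $u_i$
can move to the colour $\phi(v_{i+1})$, and this creates a defect. Hence
$\phi(u_{i+1})=\phi(v_{i-1})$ and $\phi(v_{i+1})=\phi(u_{i-1})$. So $\phi$ is standard
on $R$, up to a permutation of the colours.

Let $K=O_3$, and suppose that $\phi(w_i)\sim\phi(w_{i+3})$ for some $1\le i\le N-3$.
The block of $w_{i+1}$ or that of $w_{i+2}$ is plain, and by symmetry we assume the
former. The neighbours of $w_{i+1}$ are $w_{i-1},w_i,w_{i+2}$ and $w_{i+3}$. Their
colours, and the colour of $w_{i+1}$, are all adjacent to $\phi(w_i)$. So $w_{i+1}$
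can move to $\phi(w_i)$, and this creates a defect.

Hence $\phi(w_{i+3})=-\phi(w_i)$ for all $1\le i\le N-3$. In any triangle
$w_i,w_{i+1},w_{i+2}$ with $i\le N-3$, each of the last two vertices is adjacent to
both $w_i$ and $w_{i+3}$, so its colour is not $\pm\phi(w_i)$. It follows that the
colours of $w_1,w_2,w_3$ have distinct absolute values. So $\phi$ is standard on $R$,
up to an automorphism.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $y$ is always reachable, then $\bHom(G,K)$ is connected. If it is not, then
$\bHom(G,K)$ has a component in which every colouring uses all the colours of $K$,
and so is disconnected.
\end{proposition}

\begin{proof}
Assume that $y$ is always reachable, and suppose that some component contains no
colouring with a defect. By Lemma \ref{lem:rigid}, we may assume that all of its
colourings are standard on $R$. By Lemma \ref{lem:list}, one of them gives $y$ the
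colour $2$.

If $K=K_4$, the neighbours of $u_1$ now have the colours $2,2,3$, so $u_1$ can move
from $4$ to $1$. If $K=O_3$, the neighbours of $w_2$ have the colours $2,2,-1,-2$, so
$w_2$ can move from $3$ to $-1$. Either move makes the colouring of $R$ non-standard,
which is a contradiction. So every component contains a colouring with a defect, and
$\bHom(G,K)$ is connected by Lemma \ref{lem:unravel}.

Now assume that some solution of $\Psi$ is not connected to any solution with $y$
true. Extend it to a list colouring of $M$, and give $R$ the standard colouring. While
$y$ has colour $1$, every vertex of $R$ sees all the colours that it sees in
$R_\infty$, and so cannot move. While $R$ is standard, the vertices of $M$ stay within
their lists, so by Lemma \ref{lem:list} the colour of $y$ remains $1$. Therefore every
colouring in this component is standard on $R$, and uses all the colours. No such
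colouring is basic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pspace}]
Lemma \ref{lem:flag} and Proposition \ref{prop:reduction} give the theorem for $K_4$
and $O_3$. For larger targets we use joins, following \cite{Bou24}.

For $K_k$, let $G^+$ be the join of $G$ with $K_{k-4}$. In any $k$-colouring of $G^+$,
the graph $G$ is coloured from the four colours not used on the clique. If $y$ is
always reachable, we can move $G$ to a basic colouring within these four colours. The
resulting colouring factors through a fixed homomorphism $G^+\to K_{k-2}$, and
$\bHom(K_{k-2},K_k)$ is connected by Fact \ref{fact:degenerate}. So $\bHom(G^+,K_k)$
is connected.

If $y$ is not always reachable, colour $G$ from the component given by Proposition
\ref{prop:reduction}, and give the clique the other colours. No vertex of the clique
can ever move, so $G$ never reaches a basic colouring. Hence $\bHom(G^+,K_k)$ is
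disconnected.

For $O_t$, let $G^+$ be the join of $G$ with $O_{t-3}$. Any map whose image lies in
the neighbourhood of one colour is null. This applies to every colouring of $G^+$ that
gives adjacent colours to one of the $t-3$ new non-adjacent pairs. In every other
colouring, these pairs use $t-3$ distinct pairs $\pm a$, and $G$ is coloured from the
remaining copy of $O_3$. If $y$ is always reachable, we can move $G$ to a single
colour within that copy, after which the colouring is null. So $\bHom(G^+,O_t)$ is
connected.

If $y$ is not always reachable, colour $G$ from the component given by Proposition
\ref{prop:reduction}, and give the new pairs the colours $\pm4,\dots,\pm t$. No new
vertex can ever move, so this colouring is not null.
\end{proof}

Finally, the restriction to reflexive instances matters in Theorem \ref{thm:helly},
and already in the theorem of \cite{KLS24}. Let $G$ be bipartite and irreflexive, and
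identify the colours of $K_4$ with those of $O_2$. Negating the colours on one side of
$G$ is an isomorphism $\bHom(G,K_4)\cong\bHom(G,O_2)$; this observation is due to
Wrochna \cite{Wro20}. So mixing for the reflexive $4$-cycle is $\coNP$-complete on
reflexive instances, but is $\PSPACE$-complete when irreflexive instances are allowed.

\end{document}
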